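# Sharp stability for the nonlocal Hong–Krahn–Szego and Faber–Krahn inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brasco and Parini proved that the second eigenvalue of the fractional $p$-Laplacian on a set is strictly larger than the first eigenvalue of a ball of half its volume. We add two remainder terms to this inequality. One is the distance of the set from a pair of balls, with the optimal power. The other is the interaction between the two balls, with the optimal power and the optimal asymptotic constant. The result holds for all $N\ge1$, $0<s<1$ and $1<p<\infty$. The main step is the sharp quantitative Faber–Krahn inequality for the fractional $p$-Laplacian, previously known only for $p=2$ and $N\ge2$.

## 1. Introduction

Fix $N\ge1$, $0<s<1$ and $1<p<\infty$. Put $\gamma=N+sp$, $K(z)=|z|^{-\gamma}$ and
$$\mathcal E(u)=\iint_{\mathbb R^N\times\mathbb R^N}|u(x)-u(y)|^pK(x-y)\,dx\,dy .$$
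Let $B(x)$ be the unit ball centred at $x$ and $B_r$ the ball of radius $r$ centred at $0$. Write $B=B_1$ and $\omega=|B|$. Throughout, $1\le q<p^*$, where $p^*=Np/(N-sp)$ if $sp<N$ and $p^*=\infty$ otherwise.

For an open set $\Omega$ of finite measure, let $\widetilde W^{s,p}_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $W^{s,p}(\mathbb R^N)$, and set
$$\lambda_{1,q}(\Omega)=\inf\{\mathcal E(u):u\in \widetilde W^{s,p}_0(\Omega),\ \|u\|_q=1\}.$$
The first eigenvalue is $\lambda_1=\lambda_{1,p}$. We write $\lambda=\lambda_1(B)$, and $v$ for the positive first eigenfunction of $B$ with $\|v\|_p=1$. For bounded $\Omega$, the second eigenvalue is
$$\lambda_2(\Omega)=\inf_\phi\max_{\mathbb S^1}\mathcal E\circ\phi,$$
where $\phi$ runs over the odd continuous maps from $\mathbb S^1$ to $\{u\in\widetilde W^{s,p}_0(\Omega):\|u\|_p=1\}$.

### Known results

Brasco and Parini [BP, Theorem 6.2] proved the nonlocal Hong–Krahn–Szego inequality
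$$\lambda_2(\Omega)>\lambda\qquad\text{if }|\Omega|=2\omega. \tag{1}$$
They also showed that two unit balls moving apart give equality in the limit. I know of no earlier version of (1) with a remainder, even for $p=2$.

For the ordinary Laplacian, stability of the analogous inequality is due to Brasco and Pratelli [BPr]. Zhou and Zou [ZZ] found the sharp modulus in terms of the asymmetry $t$. It is $t^{(N+2)/2}$ for $N\ge3$ and $t^2/\log(e/t)$ for $N=2$.

For the first eigenvalue, the sharp quadratic Faber–Krahn inequality in the local case is due to Brasco, De Philippis and Velichkov [BDV], and to Fusco and Zhang [FZ] for $p\neq2$. In the fractional case the following is known, for $N\ge2$.

* For $p=2$, Brasco, Cinti and Vita [BCV] proved stability for $\lambda_{1,q}$ with the power $3/s$ of the asymmetry.
* For $p=2$, Goldman, Novaga and Ruffini [GNR] obtained the sharp power $2$ for the eigenvalue and for the torsional rigidity. They use the Caffarelli–Silvestre extension and the method of [GMR].
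* For general $p$, Banerjee and Pramanik [BaP] obtained the power $2/\beta$, where $\beta$ is the power of the deficit in their quantitative Pólya–Szegő inequality. Ellipsoidal deformations force $\beta\le1/2$, so this power is at least $4$.

### New results

Set
$$\alpha=\begin{cases}2,&N\ge2,\\ 1,&N=1,\end{cases}\qquad 
\kappa=\int_B\!\int_B\big[(v(x)+v(y))^p-v(x)^p-v(y)^p\big]\,dx\,dy>0 .$$
For $p=2$ we have $\kappa=2(\int v)^2$. By scaling, the volume normalizations below are no restriction.

**Theorem 1.** *For every $\varepsilon\in(0,1)$ there is $c=c(N,s,p,\varepsilon)>0$ with the following property. For every bounded open set $\Omega$ with $|\Omega|=2\omega$ there are disjoint unit balls $B(x_1),B(x_2)$ such that*
$$\lambda_2(\Omega)\ \ge\ \lambda+c\,\big|\Omega\triangle(B(x_1)\cup B(x_2))\big|^{\alpha}+\frac{(1-\varepsilon)\,\kappa}{|x_1-x_2|^{N+sp}} .\tag{2}$$
*Neither of the powers $\alpha$ and $N+sp$ can be lowered, and $(1-\varepsilon)\kappa$ cannot be replaced by a number larger than $\kappa$.*

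In particular, the nonlocal inequality is quadratically stable in every dimension $N\ge2$. By [ZZ], the local one never is.

**Corollary 2.** *Every bounded open set with $|\Omega|=2\omega$ satisfies $\lambda_2(\Omega)\ge\lambda+c\,(\operatorname{diam}\Omega)^{-N-sp}$, with $c=c(N,s,p)>0$. Moreover, as $D\to\infty$,*
$$\inf\{\lambda_2(\Omega):|\Omega|=2\omega,\ \operatorname{diam}\Omega\le D\}=\lambda+\frac{\kappa+o(1)}{D^{N+sp}} .$$

**Theorem 3.** *Assume either $N\ge2$ and $1\le q<p^*$, or $N=1$ and $q=p$. There is $c=c(N,s,p,q)>0$ such that every open set with $|\Omega|=\omega$ satisfies*
$$\lambda_{1,q}(\Omega)-\lambda_{1,q}(B)\ge c\,\inf_x|\Omega\triangle B(x)|^\alpha .$$
*The power $\alpha$ cannot be lowered.*

The case $q=1$ is the sharp quantitative Saint-Venant inequality for the fractional $p$-Laplacian. We do not track the dependence of the constants on $s$.

### Method

For $N\geq2$ we first use reflections to show that a minimizer $u$ with deficit $\delta$ is within $C\sqrt\delta$ in $L^1$ of a translate of its symmetric decreasing rearrangement $u^*$. We then apply the ordinary Faber–Krahn inequality to $\max(u,u^*)$ and $\min(u,u^*)$. This passes from the functions to their supports with no loss in the power. For $N=1$ we close the gaps of the set and bound from below the rate at which the energy falls.

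The double layer-cake formula below goes back to Almgren and Lieb [AL], and is also the starting point of [BaP]. Polarization is the classical device of [BT]. Quadratic stability results for Riesz-type inequalities related to Lemma 6 appear in [BC], which also uses reflections, and in [Ch] and [FL]. We use none of these stability results. The test functions in Sections 6 and 7 are those of [BP].

## 2. Preliminaries

We use the following known facts.

* **Riesz's inequality** [LL, Chapter 3]. If $k\ge0$ is radial and nonincreasing, then $\int_E\int_Fk(x-y)\le\int_{E^*}\int_{F^*}k(x-y)$. Here $E^*$ is the centred ball with the measure of $E$. Also, $u\mapsto u^*$ is a contraction in every $L^r$, $1\le r<\infty$.
* **Compactness** [DPV, Sections 6–7]. For a bounded measurable set $A$, the space $X(A)=\{u\in W^{s,p}(\mathbb R^N):u=0\text{ a.e. outside }A\}$ is normed by $\mathcal E^{1/p}$ and embeds compactly in $L^q$.
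* **Spectral facts** [BP, Theorems 2.8 and 4.1]. The eigenvalue $\lambda_1(B)$ is simple and $v>0$ in $B$. For bounded open $\Omega$ there is a sign-changing $u\in\widetilde W^{s,p}_0(\Omega)$ such that, for all $\varphi$ in this space,
$$\iint |u(x)-u(y)|^{p-2}(u(x)-u(y))(\varphi(x)-\varphi(y))K(x-y)=\lambda_2(\Omega)\int|u|^{p-2}u\varphi. \tag{3}$$

Put $\Lambda_q(A)=\inf\{\mathcal E(u):u\in X(A),\ \|u\|_q=1\}$ and $\Lambda_q=\Lambda_q(B)$. Dilation and mollification show that $X(B)=\widetilde W_0^{s,p}(B)$, so $\Lambda_q=\lambda_{1,q}(B)$.

For $a,b\ge0$ define
$$G(a,b)=a^p+b^p-|a-b|^p=p(p-1)\int_0^a\!\!\int_0^b|t-\tau|^{p-2}\,d\tau\,dt \tag{4}$$
and $P(a,b)=(a+b)^p-a^p-b^p$. Both are nonnegative and vanish when $ab=0$. The function $G$ is locally Lipschitz and nondecreasing in each variable. It satisfies
$$\max(a,b)^{p-1}\min(a,b)\le G(a,b)\le(p+1)\max(a,b)^{p-1}\min(a,b). \tag{5}$$

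If $f,g\ge0$ have finite energy and $fg=0$, then
$$\begin{aligned}\mathcal E(f+g)&=\mathcal E(f)+\mathcal E(g)-2\iint G(f(x),g(y))K(x-y),\\ \mathcal E(f-g)&=\mathcal E(f)+\mathcal E(g)+2\iint P(f(x),g(y))K(x-y).\end{aligned}\tag{6}$$

By (4), $G(a,b)+G(a',b')\ge G(a,b')+G(a',b)$ whenever $a\ge a'$ and $b\ge b'$. This gives the standard inequality
$$\mathcal E(\max(f,g))+\mathcal E(\min(f,g))\le\mathcal E(f)+\mathcal E(g)\qquad(f,g\ge0).\tag{7}$$

Let $\mathcal E_k$ be the energy with a radial nonincreasing kernel $k\ge 0$ in place of $K$. For integrable $k$ and $u\ge0$,
$$\mathcal E_k(u)=2\|k\|_1\|u\|_p^p-Q_k(u),\qquad Q_k(u)=\iint G(u(x),u(y))k(x-y).$$
Hence (4) and Riesz's inequality give $\mathcal E_k(u^*)\le\mathcal E_k(u)$. By monotone convergence this holds for nonintegrable $k$ too. We record two consequences.

First, if $k$ is integrable and both $k$ and $K-k$ are nonnegative, radial and nonincreasing, then
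$$Q_k(u^*)-Q_k(u)\le\mathcal E(u)-\mathcal E(u^*).\tag{8}$$
Second, rearrangement and scaling give the Faber–Krahn inequality
$$\mathcal E(u)\ge\Lambda_q\Big(\frac{\omega}{V}\Big)^{\theta}\|u\|_q^p\quad\text{if }|\{u\ne0\}|\le V,\qquad \theta=\frac{sp}N+\frac pq-1>0. \tag{9}$$

**Lemma 4.** *Let $u\ge0$ lie in $W^{s,p}(\mathbb R^N)$, with $\|u\|_q=1$. Suppose that*
$$\mathcal E((u-t)_+)\le L\int u^{q-1}(u-t)_+\qquad\text{for all }t>0.$$
*Then $u\le M=M(N,s,p,q,L)$.*

*Proof.* This is De Giorgi's iteration. Put $t_j=M(1-2^{-j})$ and $U_j=\int(u-t_j)_+^q$, so that $U_0=1$. On $\{u>t_{j+1}\}$ we have $u-t_j\ge2^{-j-1}M$ and $u\le2^{j+1}(u-t_j)$. Hence
$$|\{u>t_{j+1}\}|\le2^{(j+1)q}M^{-q}U_j,\qquad \mathcal E((u-t_{j+1})_+)\le L\,2^{(j+1)(q-1)}U_j.$$
By (9), $U_{j+1}\le Cb^jM^{-q^2\theta/p}U_j^{1+sq/N}$, with $C$ and $b$ independent of $M$ and $j$. For large $M$ this forces $U_j\to0$. ∎

The hypothesis of Lemma 4 holds for a nonnegative minimizer of $\Lambda_q(A)$, with $L=\Lambda_q(A)$. It also holds for $u_\pm/\|u_\pm\|_p$ when $u$ solves (3), with $q=p$ and $L=\lambda_2(\Omega)$. In each case, test the Euler–Lagrange equation with the truncation and use
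$$|a-b|^{p-2}(a-b)\big((a-t)_+-(b-t)_+\big)\ge|(a-t)_+-(b-t)_+|^p.$$

## 3. A quadratic Pólya–Szegő inequality

In this section $N\ge2$. For $e\in\mathbb S^{N-1}$ and $h>0$ put
$$d(x)=h-x\cdot e,\qquad H=\{d>0\},\qquad \sigma x=x+2d(x)e .$$
Thus $H$ is a half-space containing the origin, and $\sigma$ is the reflection in $\partial H$.

**Lemma 5.** *Let $0<|E|<\infty$, and suppose that for all $e$ and $h$*
$$\int_{H\cap(\sigma E\setminus E)}d(x)\,dx\le\frac\eta h .\tag{10}$$
*Then $|E\triangle E^*|^2\le C_N|E|^{1-2/N}\eta$.*

*Proof.* A dilation by $r$ multiplies $\eta$ by $r^{N+2}$, so we may assume $E^*=B$.

For fixed $x$, change variables from $(e,h)$ to $x'=\sigma x$. Polar coordinates about $x$ give $dx'=2|x'-x|^{N-1}dh\,de$. Moreover,
$$d(x)=\frac{|x'-x|}2,\qquad h=\frac{|x'|^2-|x|^2}{2|x'-x|}\ge\frac{|x'|-|x|}2 .$$
Divide (10) by $h$ and integrate over $e\in\mathbb S^{N-1}$ and $h\ge L/2$. For every $L>0$ this gives
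$$J(L):=\iint_{\substack{x\notin E,\ x'\in E\\|x'|-|x|\ge L}}W\,dx\,dx'\le\frac{4N\omega\,\eta}L,\qquad W=\frac{|x'-x|^{3-N}}{|x'|^2-|x|^2}.\tag{11}$$
If $|x|<|x'|$ and $|x-x'|\ge\rho|x'|$, then
$$W\ge c(N,\rho)\,\frac{|x'|^{2-N}}{|x'|-|x|}.\tag{12}$$

Let $a=|E\setminus B|=|B\setminus E|$, which we may assume positive, and put $\ell_0=8a/\omega\le8$. Choose $L=c_Na$ with $c_N$ so small that $L\le\ell_0/2$ and $|B_{1+L}\setminus B|\le a/4$. By (11), it suffices to prove $J(L)\ge ca$.

*Case 1: $|E\cap\{|x'|\ge1+\ell_0\}|\ge a/4$.* Fix $x'$ in this set and put $\ell=|x'|-1$. The half-shell
$$S=\{x:1<|x|<1+\ell/2,\ x\cdot x'\le0\}$$
has measure at least $\frac{\omega\ell}4(1+\ell/2)^{N-1}\ge2a$. Since $|S\cap E|\le a$, we get $|S\setminus E|\ge|S|/2\ge c\ell|x'|^{N-1}$. For $x\in S$ we have $|x-x'|\ge|x'|$ and $L\le|x'|-|x|\le\ell$. So (12) gives $\int_{S\setminus E}W\,dx\ge c$. Integrating in $x'$ gives $J(L)\ge ca$.

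*Case 2: $|\{|x|\le1-\ell_0\}\setminus E|\ge a/4$.* Fix $x$ in this set and put $\ell=1-|x|$. The set
$$S=\{x':1-\ell/2<|x'|<1,\ x\cdot x'\le0\}$$
has measure at least $\omega\ell/4\ge2a$, so $|S\cap E|\ge\omega\ell/8$. On $S$ we have $|x'|-|x|\ge L$, and $W\ge c/\ell$ by (12). Again $J(L)\ge ca$.

*Case 3: neither holds.* Then the sets
$$T_+=E\cap\{1+L\le|x'|<1+\ell_0\},\qquad T_-=\{1-\ell_0<|x|<1\}\setminus E$$
both have measure at least $a/2$. A sphere meets a ball of radius $\rho$ in area at most $N\omega\rho^{N-1}$. Hence a ball of radius $\rho$ contains at most $8N\rho^{N-1}a$ of the measure of $T_+$. Since $N\ge2$, we can fix $\rho=\rho(N)$ so that this is at most $a/4$.

The pairs $(x,x')\in T_-\times T_+$ with $|x-x'|\ge\rho$ therefore have measure at least $a^2/8$. They satisfy $1\le|x'|\le9$ and $L\le|x'|-|x|\le2\ell_0$, so $W\ge c/a$ by (12). Thus $J(L)\ge ca$. ∎

Let $\Psi(z)=(1+|z|^2)^{-\gamma/2}$. This kernel is integrable, and $K-\Psi$ is positive and radially decreasing. Put
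$$I(E,F)=\int_E\!\int_F\Psi(x-y),\qquad \mathcal D(E,F)=I(E^*,F^*)-I(E,F)\ge0 .$$

**Lemma 6.** *Let $E,F\subset B_3$ be measurable with $|F|>0$, and let $b$ be the barycentre of $F$. Then*
$$|F|\,|E\triangle(b+E^*)|^2\le C(N,\gamma)\,\mathcal D(E,F).$$

*Proof.* Translate so that $b=0$. Then $E,F\subset B_6$. By Lemma 5, it suffices to verify (10) with $\eta=C\mathcal D(E,F)/|F|$.

Fix $e$ and $h$. On $H$ define $\varphi=1_E-1_E\circ\sigma$ and $\bar\varphi=1_E+1_E\circ\sigma$. Define $\psi,\bar\psi$ from $F$ in the same way. With $\Psi^\pm(x,y)=\Psi(x-y)\pm\Psi(\sigma x-y)$,
$$I(E,F)=\frac12\iint_{H\times H}\big[\bar\varphi(x)\bar\psi(y)\Psi^++\varphi(x)\psi(y)\Psi^-\big].$$
Since $|\sigma x-y|^2-|x-y|^2=4d(x)d(y)$, we have $\Psi^-\ge0$ on $H\times H$.

Polarize both sets. That is, replace $1_E$ by $\max(1_E,1_E\circ\sigma)$ on $H$ and by the minimum off $H$, and likewise for $F$. This preserves the measures of the sets and the functions $\bar\varphi,\bar\psi$. It replaces $\varphi,\psi$ by $|\varphi|,|\psi|$. Riesz's inequality for the polarized sets therefore gives
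$$\mathcal D(E,F)\ge\frac12\iint_{H\times H}\big(|\varphi(x)\psi(y)|-\varphi(x)\psi(y)\big)\Psi^-\ge\iint_{H\times H}\varphi_-(x)\psi_+(y)\Psi^- .$$
Where the last integrand is nonzero, $\sigma x\in E$ and $y\in F$. There $|\sigma x-y|\le12$, and so $\Psi^-\ge c\,d(x)d(y)$.

Finally, $d\circ\sigma=-d$ and $F$ has barycentre $0$, so
$$\int_H\psi_+\,d(y)\,dy\ge\int_H\psi\,d(y)\,dy=\int_Fd(y)\,dy=h|F|.$$
Since $\varphi_-$ is the indicator of $H\cap(\sigma E\setminus E)$, this proves (10). ∎

**Proposition 7.** *Let $u\in W^{s,p}(\mathbb R^N)$ satisfy $0\le u\le M$, $|\{u>0\}|\le\omega$ and $\int u\ge m>0$. Then there is $x_0$ such that*
$$\|u-u^*(\cdot-x_0)\|_1^2\le C\big(\mathcal E(u)-\mathcal E(u^*)\big),\qquad C=C(N,s,p,m,M).$$

*Proof.* Let $\delta=\mathcal E(u)-\mathcal E(u^*)$. The left side is at most $(2M\omega)^2$, so we may assume that $\delta$ is small.

*Step 1: truncation.* Apply (8) with $k=\min(K,2^{-\gamma})$. Since $u^*$ vanishes outside $B$ and is equimeasurable with $u$,
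$$Q_k(u^*)=2^{-\gamma}\iint G(u^*(x),u^*(y))=2^{-\gamma}\iint G(u(x),u(y)).$$
By (5), $G(a,b)\ge a^pb/M$ on $[0,M]^2$. Therefore
$$\delta\ge(2^{-\gamma}-3^{-\gamma})\iint_{|x-y|\ge3}G(u(x),u(y))\ge c\int u(x)^p\int_{|y-x|\ge3}u(y)\,dy\,dx .$$
Since $\int u^p\ge m^p\omega^{1-p}$, the inner integral is at most $C\delta$ for some $x$. Take this point as the origin and put $w=u1_{B_3}$. Then
$$\|u^*-w^*\|_1\le\|u-w\|_1\le C\delta.\tag{13}$$

The monotonicity and Lipschitz continuity of $G$ give $Q_\Psi(w^*)\le Q_\Psi(u^*)$ and $Q_\Psi(w)\ge Q_\Psi(u)-C\delta$. Put $E_t=\{w>t\}$. By (8) with $k=\Psi$ and by (4),
$$\int_0^M\!\!\int_0^M|t-\tau|^{p-2}\,\mathcal D(E_t,E_\tau)\,dt\,d\tau\le C\delta.\tag{14}$$

*Step 2: a common centre.* For small $\delta$ we have $\int w\ge m/2$. With $T=m/(4\omega)$, this gives $|E_T|\ge m/(4M)$. By (14) there are $\tau_1\in(0,T/5)$ and $\tau_2\in(4T/5,T)$ such that
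$$\int_0^M|t-\tau_i|^{p-2}\,\mathcal D(E_t,E_{\tau_i})\,dt\le C\delta,\qquad i=1,2.$$
Let $b_i$ be the barycentre of $E_{\tau_i}$, and put $a_i(t)=|E_t\triangle(b_i+E_t^*)|$. The weight $|t-\tau_i|^{p-2}$ is bounded below where $T/5\le|t-\tau_i|\le M$. Hence Lemma 6 gives
$$\int_{2T/5}^Ma_1^2\,dt+\int_0^{3T/5}a_2^2\,dt\le C\delta .$$

The balls $b_i+E_t^*$ lie in $B_4$. Comparing their first moments gives
$$|E_t|\,|b_1-b_2|\le4(a_1(t)+a_2(t)).$$
Integrating over $(2T/5,3T/5)$ yields $|b_1-b_2|\le C\sqrt\delta$. Thus $a_1(t)\le a_2(t)+C\sqrt\delta$ for all $t$, and
$$\|w-w^*(\cdot-b_1)\|_1=\int_0^Ma_1\,dt\le C\sqrt\delta .$$
Together with (13), this proves the proposition. ∎

## 4. The Faber–Krahn inequality for $N\ge2$

We prove a version of Theorem 3 for measurable sets.

**Proposition 8.** *Let $N$ and $q$ be as in Theorem 3. Every bounded measurable set $A$ with $|A|=\omega$ satisfies*
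$$\inf_x|A\triangle B(x)|^\alpha\le C\,(\Lambda_q(A)-\Lambda_q).$$

This implies the inequality in Theorem 3. Indeed, given $\varphi\in C_c^\infty(\Omega)$, let $A_R$ be the union of $\Omega\cap B_R$ with a disjoint bounded set of measure $|\Omega\setminus B_R|$. Then $\varphi\in X(A_R)$ for large $R$, and $|A_R\triangle\Omega|\to0$.

*Proof for $N\ge2$.* We may assume that $\delta=\Lambda_q(A)-\Lambda_q$ is small. Let $u\ge0$ be a minimizer with $\|u\|_q=1$. Lemma 4 gives $u\le M$, and hence $\int u\ge M^{1-q}$. Also
$$\Lambda_q\le\mathcal E(u^*)\le\mathcal E(u)=\Lambda_q+\delta.$$
By Proposition 7, after translating $A$ we have $\|u-u^*\|_1\le C\sqrt\delta$. Put
$$a=\frac{|A\setminus B|}\omega,\qquad \mu=\int\big(u^q-(u^*)^q\big)_+\le C\sqrt\delta\le\frac12 .$$

The function $\max(u,u^*)$ vanishes outside $A\cup B$, which has measure $(1+a)\omega$, and its $q$-th power has integral $1+\mu$. The function $\min(u,u^*)$ vanishes outside $A\cap B$, which has measure $(1-a)\omega$, and its $q$-th power has integral $1-\mu$. In particular $a<1$.

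By (7), (9) and the arithmetic–geometric mean inequality,
$$2(\Lambda_q+\delta)\ge\Lambda_q\left[\frac{(1+\mu)^{p/q}}{(1+a)^\theta}+\frac{(1-\mu)^{p/q}}{(1-a)^\theta}\right]\ge2\Lambda_q\,\frac{(1-\mu^2)^{p/(2q)}}{(1-a^2)^{\theta/2}} .$$
Taking logarithms,
$$\frac\theta2a^2\le\frac\delta{\Lambda_q}-\frac p{2q}\log(1-\mu^2)\le C\delta.$$
Since $|A\triangle B|=2\omega a$, the proof is complete. ∎

## 5. The Faber–Krahn inequality for $N=1$

Here $q=p$, $\omega=2$, $\theta=sp$ and $\gamma=1+\theta$.

**Lemma 9.** *There are $c_0,c_1>0$, depending only on $s$ and $p$, with the following property. Let $0<\ell\le1$ and $0\le\delta\le c_0\ell$. Let $f,g\ge0$ lie in $W^{s,p}(\mathbb R)$. Suppose that $f$ vanishes outside $[-\ell,0]$, and that $g$ vanishes outside a subset of $[0,\infty)$ of measure $2-\ell$. If $\|f+g\|_p=1$ and $\mathcal E(f+g)\le\lambda+\delta$, then*
$$\Phi:=\iint G(f(x),g(y))\,|x-y|^{-\gamma-1}\,dx\,dy\ge c_1 .$$

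*Proof.* Put $m=\|f\|_p^p$ and $\Gamma=\iint G(f(x),g(y))K(x-y)$. By (6),
$$\mathcal E(f)+\mathcal E(g)-2\Gamma\le\lambda+\delta.\tag{15}$$
Both $\{f>0\}$ and $\{g>0\}$ have measure at most $2-\ell$, and $(1-\ell/2)^{-\theta}\ge1+\theta\ell/2$. So (9) gives
$$\mathcal E(f)\ge\lambda m(1+\theta\ell/2),\qquad\mathcal E(g)\ge\lambda(1-m)(1+\theta\ell/2).\tag{16}$$
If $c_0\le\lambda\theta/8$, it follows that
$$2\Gamma-\delta\ge\lambda\theta\ell/4.\tag{17}$$
Put $\ell_1=(1-2^{-\theta})/\theta$.

*The case $\ell\ge\ell_1$.* Since $G(a,b)\le a^p+b^p$ and $G$ vanishes when $ab=0$, we have $\iint G(f(x),g(y))\le2$. Hölder's inequality gives $\Gamma^{\gamma+1}\le2\Phi^\gamma$, and (17) finishes this case.

*The case $\ell<\ell_1$.* We apply (9) to two competitors.

By (5) there is $T=T(p)>1$ such that $G(Ta,b)\ge2G(a,b)$ for all $a,b\ge0$. For $Tf+g$ we get, using (15),
$$\lambda\le T^p\mathcal E(f)+\mathcal E(g)-4\Gamma\le T^p\mathcal E(f)+\lambda+\delta-2\Gamma.$$
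With (17), this gives
$$\mathcal E(f)\ge T^{-p}\lambda\theta\ell/4.\tag{18}$$

The second competitor is $f(\cdot/2)+g$. It vanishes outside a set of measure $2+\ell$, and its $p$-th power has integral $1+m$. By convexity of $t\mapsto t^{-\gamma}$, and since $-\ell\le x\le0$ where $f(x)\ne0$, its interaction term satisfies
$$\iint G(f(x/2),g(y))K(x-y)=2\iint G(f(x),g(y))\,|y-2x|^{-\gamma}\ge2\Gamma-2\gamma\ell\Phi.$$
Hence (9) and (6) give
$$\lambda(1+m)(1-\theta\ell/2)\le2^{1-\theta}\mathcal E(f)+\mathcal E(g)-4\Gamma+4\gamma\ell\Phi .$$
Add the second inequality of (16) and use (15). This yields
$$2(1-2^{-\theta})\,\mathcal E(f)\le2\delta+\theta\ell\lambda m+4\gamma\ell\Phi.$$
By (16) and $\ell<\ell_1$, we have $\theta\ell\lambda m\le(1-2^{-\theta})\mathcal E(f)$. So (18) gives
$$(1-2^{-\theta})\,T^{-p}\lambda\theta/4\le2c_0+4\gamma\Phi.$$
Taking $c_0$ small proves the lemma. ∎

*Proof of Proposition 8 for $N=1$.*

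*Step 1.* Let $u\ge0$ be continuous, compactly supported and piecewise linear with finitely many pieces. Assume that $\|u\|_p=1$, that $U=\{u>0\}$ has measure $2$, and that $\mathcal E(u)\le\lambda+\delta$ with $0<\delta<c_0$. We claim that $|U\triangle J|\le C\delta$ for some interval $J$.

Call the bounded components of $\mathbb R\setminus\overline U$ *gaps*. Consider the gaps that have at most measure $1$ of $U$ to their left, ordered from left to right. Let $t_j$ be the length of the $j$-th one and $\ell_j$ the measure of $U$ to its left. Close these gaps in order, each time sliding the whole part of the function that lies to the left of the gap.

While the $j$-th gap is being closed, the function is $f+g$, where the left part $f$ is supported in an interval of length $\ell_j$. By (6), the derivative of the energy with respect to the length of the gap is $2\gamma\Phi\ge0$. So the energy decreases throughout the process, and by (9) it stays in $[\lambda,\lambda+\delta]$. Lemma 9 therefore applies whenever $\ell_j\ge\delta/c_0$, and
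$$2\gamma c_1\sum_{\ell_j\ge\delta/c_0}t_j\le\delta .$$
The same argument applied to $u(-x)$ treats the other gaps.

Let $J$ be an interval that leaves measure exactly $\delta/c_0$ of $U$ on each side. The gaps meeting $J$ have total length at most $\delta/(\gamma c_1)$. This proves the claim.

*Step 2.* Let $|A|=2$ with $\delta=\Lambda_p(A)-\lambda$ small, and let $u\ge0$ be a minimizer. Choose continuous, compactly supported, piecewise linear functions $u_n\to u$ in $W^{s,p}(\mathbb R)$. Choose $\eta_n\to0^+$ with $\|u_n-u\|_p/\eta_n\to0$. Put $w_n=(u_n-\eta_n)_+$ and $U_n=\{w_n>0\}$.

Then $w_n\to u$ in $L^p$ and $\mathcal E(w_n)\le\lambda+\delta+o(1)$. Chebyshev's inequality gives $|U_n\setminus A|\to0$. Together with (9), this shows that
$$2-C\delta-o(1)\le|U_n|\le2+o(1),\qquad |U_n\triangle A|\le C\delta+o(1).$$
Dilating $U_n$ to measure $2$ multiplies the Rayleigh quotient of $w_n$ by $(|U_n|/2)^\theta\le1+o(1)$. Step 1 thus gives intervals $J_n$ with $|A\triangle J_n|\le C\delta+o(1)$. Adjusting the length of $J_n$ to $2$ at most doubles this bound. ∎

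## 6. Proof of inequality (2)

Here $q=p$. Let $\delta=\lambda_2(\Omega)-\lambda$, which is positive by (1). It suffices to treat $\delta\le\delta_0$, for a small $\delta_0=\delta_0(N,s,p,\varepsilon)$. Indeed, if $\delta>\delta_0$, then (2) holds with a small $c$ for any two unit balls that are far enough apart.

*Step 1: two identities.* Let $u$ be a sign-changing solution of (3). Replacing $u$ by $-u$ if necessary, assume $r=\|u_-\|_p/\|u_+\|_p\ge1$. Put
$$f=\frac{u_+}{\|u_+\|_p},\qquad g=\frac{u_-}{\|u_-\|_p},\qquad S_r(a,b)=a\big[(a+rb)^{p-1}-a^{p-1}\big]\ge0 .$$
Testing (3) with $u_+$ and with $u_-$ gives
$$\begin{aligned}\lambda+\delta&=\mathcal E(f)+2\iint S_r(f(x),g(y))K(x-y),\\ \lambda+\delta&=\mathcal E(g)+2\iint S_{1/r}(g(x),f(y))K(x-y).\end{aligned}\tag{19}$$
By Lemma 4, $f,g\le M(N,s,p)$.

*Step 2: the shape.* Let $A_1=\{u>0\}$ and $A_2=\{u<0\}$, so that $|A_1|+|A_2|\le2\omega$. By (19), $\Lambda_p(A_i)\le\lambda+\delta$. Then (9) gives $|A_i|\ge\omega-C\delta$ for both $i$, and hence $\big||A_i|-\omega\big|\le C\delta$.

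Apply Proposition 8 to $A_i$ dilated to measure $\omega$. We obtain points $x_i$ with $|A_i\triangle B(x_i)|\le C\delta^{1/\alpha}$. Since $|\Omega\setminus(A_1\cup A_2)|\le C\delta$,
$$\big|\Omega\triangle(B(x_1)\cup B(x_2))\big|^\alpha\le C\delta.\tag{20}$$

*Step 3: the distance.* By (9) and the convexity of $V\mapsto V^{-\theta}$, we have $\mathcal E(f)+\mathcal E(g)\ge2\lambda$. Put $R=|x_1-x_2|$, $\hat f=(f1_{B(x_1)})^*$ and $\hat g=(g1_{B(x_2)})^*$.

Add the two identities in (19). In the double integrals, keep only the pairs where the argument of $f$ lies in $B(x_1)$ and that of $g$ lies in $B(x_2)$. There $K\ge(R+2)^{-\gamma}$. By equimeasurability,
$$\delta\ge\frac Z{(R+2)^{\gamma}},\qquad Z=\int_B\!\int_B\big[S_r(\hat f(x),\hat g(y))+S_{1/r}(\hat g(x),\hat f(y))\big]\,dx\,dy.\tag{21}$$

We claim that $\liminf Z_n\ge\kappa$ along every sequence of sets with $\delta_n\to0$.

The functions $f_n^*$ have unit $L^p$ norm, vanish outside $B_{1+o(1)}$, and have energy at most $\lambda+\delta_n$. By compactness, lower semicontinuity and the simplicity of $\lambda_1(B)$, they converge to $v$ in $L^p$. Also
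$$\|f_n^*-\hat f_n\|_p^p\le M^p|A_{1,n}\setminus B(x_{1,n})|\to0.$$
So $\hat f_n\to v$ in $L^p$, and likewise $\hat g_n\to v$.

Pass to a subsequence that realizes the lower limit, along which these convergences hold almost everywhere and $r_n\to r\in[1,\infty]$. Write $a=v(x)>0$ and $b=v(y)>0$. If $r=\infty$, the integrand of $Z_n$ tends to $\infty$ almost everywhere. If $r<\infty$, it tends to
$$S_r(a,b)+S_{1/r}(a,b)\ge2S_1(a,b).$$
This inequality follows from $(a+rb)(a+b/r)\ge(a+b)^2$ and the arithmetic–geometric mean inequality. Since $S_1(a,b)+S_1(b,a)=P(a,b)$, Fatou's lemma gives in both cases
$$\liminf Z_n\ge2\int_B\!\int_BS_1(v(x),v(y))=\kappa .$$
This proves the claim.

By the claim and (21), $R\to\infty$ as $\delta\to0$, uniformly in $\Omega$. So, for $\delta_0$ small enough, the two balls are disjoint and
$$\delta\ge(1-\varepsilon/2)\,\kappa R^{-\gamma}.\tag{22}$$
Write $\delta=\frac\varepsilon2\delta+(1-\frac\varepsilon2)\delta$. Use (20) for the first term and (22) for the second. This proves (2). ∎

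## 7. Optimality and the proof of Corollary 2

**Lemma 10.** *Let $U\subset B_\rho$ be open, and let $0\le\varphi\in\widetilde W_0^{s,p}(U)$ with $\|\varphi\|_p=1$. If $|z|>2\rho$ and the bounded open set $\Omega$ contains $U\cup(U+z)$, then*
$$\lambda_2(\Omega)\le\mathcal E(\varphi)+(|z|-2\rho)^{-\gamma}\int_U\!\int_UP(\varphi(x),\varphi(y)).$$

*Proof.* Use the odd loop $a\varphi+b\varphi(\cdot-z)$, where $|a|^p+|b|^p=1$. By (6), its energy is at most
$$\mathcal E(\varphi)+2(|z|-2\rho)^{-\gamma}\int_U\!\int_UP(|a|\varphi(x),|b|\varphi(y)).$$
For $X,Y\ge0$, Minkowski's inequality gives $(|a|X+|b|Y)^p+(|b|X+|a|Y)^p\le(X+Y)^p$. Equivalently,
$$P(|a|X,|b|Y)+P(|a|Y,|b|X)\le P(X,Y).$$
Symmetrizing the integral in $x$ and $y$ finishes the proof. ∎

In particular,
$$\lambda_2(B\cup B(z))\le\lambda+\kappa(|z|-2)^{-\gamma}.\tag{23}$$

**The interaction term.** Suppose that an inequality of the form (2) holds with some $c>0$ and with last term $\kappa'|x_1-x_2|^{-\gamma'}$, where $\kappa',\gamma'>0$. Apply it to $\Omega=B\cup B(z)$ and let $|z|\to\infty$. By (23), the symmetric difference tends to $0$. So both balls $B(x_i)$ eventually meet $\Omega$, and $|x_1-x_2|\le|z|+4$. Hence
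$$\kappa'(|z|+4)^{-\gamma'}\le\kappa(|z|-2)^{-\gamma}$$
for all large $|z|$. This forces $\gamma'\ge\gamma$, and $\kappa'\le\kappa$ if $\gamma'=\gamma$.

**The power $\alpha$ for $N\ge2$.** We use the usual ellipsoids. For small $t$, let $L_t=\operatorname{diag}(e^t,e^{-t},1,\dots,1)$ and $U_t=L_tB$. If $w$ is a minimizer for $\Lambda_q$, then $w\circ L_t^{-1}$ has unit $L^q$ norm and energy
$$\iint|w(x)-w(y)|^p\,|L_t(x-y)|^{-\gamma}.$$
Taylor's formula gives $|L_tz|^{-\gamma}+|L_{-t}z|^{-\gamma}\le(2+Ct^2)|z|^{-\gamma}$. Since $U_t$ and $U_{-t}$ are congruent,
$$\lambda_{1,q}(U_t)\le\Lambda_q+Ct^2.$$

Both $U_t$ and $B$ are convex and centrally symmetric. By the Brunn–Minkowski inequality, $|U_t\cap B(x)|$ is therefore largest at $x=0$. Thus $|B(x)\setminus U_t|\ge|B\setminus U_t|\ge c|t|$ for every $x$. This proves optimality in Theorem 3.

For Theorem 1, take $\Omega=U_t\cup(U_t+z)$, with $|z|$ so large that Lemma 10 gives $\lambda_2(\Omega)\le\lambda+Ct^2$. A unit ball meets at most one of the two components. So the symmetric difference in (2) is at least $c|t|$ for every choice of balls.

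**The power $\alpha$ for $N=1$.** For Theorem 3, take two distant intervals of lengths $2-t$ and $t$. For Theorem 1, take three mutually distant intervals of lengths $2-t$, $2-t$ and $2t$. By scaling and Lemma 10, the deficit is at most $Ct$ in both cases. For small $t$, every interval of length $2$ has measure at least $t$ outside the set.

This completes the proofs of Theorems 1 and 3.

**Proof of Corollary 2.** If one of the balls in (2) misses $\Omega$, the symmetric difference is at least $\omega$. Otherwise $|x_1-x_2|\le\operatorname{diam}\Omega+2$. Hence
$$\lambda_2(\Omega)-\lambda\ge\min\big\{c\,\omega^\alpha,\ (1-\varepsilon)\kappa(\operatorname{diam}\Omega+2)^{-\gamma}\big\}.$$
Since $\operatorname{diam}\Omega\ge1$, the choice $\varepsilon=1/2$ gives the first assertion. Letting $D\to\infty$ and then $\varepsilon\to0$ gives the lower bound in the asymptotic formula. The upper bound is (23) with $|z|=D-2$. ∎
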